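\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cantor}{2^{\omega}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\hyp}{\mathsf{HYP}}
\newcommand{\LI}{\I\text{-}\mathsf{L}}
\newcommand{\WL}{\I\text{-}\mathsf{WL}}
\newcommand{\SNE}{\I\text{-}\mathsf{SNE}}
\newcommand{\SME}{\I\text{-}\mathsf{SME}}
\newcommand{\DOM}{\I\text{-}\mathsf{DOM}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}

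\title{Listing an arbitrary countable Turing ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller, Osso and Scott proved that if a countable Turing ideal $\I$ is closed under hyperarithmetical reduction, then some $\I$-strongly null engulfing real computes no weak list of $\I$. They asked what conditions on $\I$ produce such a failure of listing. We give a necessary and sufficient condition, both for lists and for weak lists. For every countable ideal, either all $\I$-dominating reals can list $\I$, or some $\I$-strongly null engulfing real cannot. The first alternative holds exactly when $\I$ has a $\Sigma^1_1$ enumeration over every class of growth rates containing it. The second occurs even for an ideal of low sets. We also characterize the ideals which can be listed uniformly from dominating functions, and we show that this is a strictly stronger property.
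\end{abstract}
\maketitle

\section{Introduction}

Greenberg, Kuyper and Turetsky \cite{GKT} attach to each countable Turing ideal $\I$ a family of classes of oracles, modelled on the cardinals of Cicho\'n's diagram. Among them are the $\I$-strongly null engulfing, the $\I$-strongly meagre engulfing and the $\I$-dominating reals. Together with the reals which can list or weakly list $\I$, they form a chain
\begin{equation}\label{eq:chain}
\LI\subseteq\WL\subseteq\SNE\subseteq\SME\subseteq\DOM
\end{equation}
(see \cite{GKT} and \cite[Section 2]{MOS}; the second inclusion goes back to \cite{rupprecht,BBNN}). For the computable functions the chain collapses, by a theorem of Jockusch \cite{jockusch}.

Miller, Osso and Scott \cite{MOS} ask for conditions on $\I$, sufficient and if possible necessary, under which some real in $\SNE$ is unable to list $\I$. They settle two families of ideals. If $\I$ is generated by $\{\emptyset^{(\beta)}:\beta<\alpha\}$ for a computable ordinal $\alpha$, then \eqref{eq:chain} collapses \cite[Theorem 3.8]{MOS}. If $\I$ is closed downwards under $\leq_\hyp$, then $\WL\subsetneq\SNE$ \cite[Theorem 5.1]{MOS}, which solves a problem from \cite{GO}. The proof of the separation diagonalizes with an element of $\I$ lying beyond a given hyperarithmetical bound. So it does not apply, for instance, to ideals of arithmetical sets.

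We answer the question for all countable ideals. A \emph{growth class over $\I$} is a set $B\supseteq\I$ of functions, closed downwards and under pointwise maxima. Roughly, $\I$ is \emph{enumerable over $B$} if some $\Sigma^1_1$ formula with a parameter in $\I$, with its function quantifier restricted to $B$, defines a partial map on $\omega$ whose range includes every set in $\I$. It is \emph{exactly} enumerable if the range contains nothing else (Definition \ref{def:system}).

\begin{theorem*}[Theorem \ref{thm:main}]
For every countable Turing ideal $\I$, the following are equivalent:
\begin{enumerate}
\item $\WL=\SNE$;
\item $\WL=\DOM$;
\item $\I$ is enumerable over every growth class over $\I$.
\end{enumerate}
The same holds with $\LI$ in place of $\WL$ and exact enumerability in \textup{(3)}.
\end{theorem*}

Thus the hypothesis of \cite[Theorem 5.1]{MOS} can be weakened to the obviously necessary one, $\WL\neq\DOM$. In fact every real in $\DOM\setminus\WL$ is computable from a real in $\SNE\setminus\WL$ (Corollary \ref{cor:above}). Both of the quoted theorems of \cite{MOS} follow quickly from condition (3), which also decides cases of a different nature.

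\begin{theorem*}[Corollaries \ref{cor:singletons} and \ref{cor:hif}, Theorem \ref{thm:low}]
Every ideal generated by c.e.\ sets satisfies $\WL=\DOM$. On the other hand, $\WL\subsetneq\SNE$ holds for every countable nonprincipal ideal of hyperimmune-free degrees, and for some ideal of low sets.
\end{theorem*}

One might hope to simplify (3), by asking for one formula which works for all $B$, or by testing only the smallest and the largest $B$. Neither simplification is correct, although the first characterizes a natural property.

\begin{theorem*}[Theorems \ref{thm:uniform} and \ref{thm:examples}]
One formula enumerates $\I$ over all growth classes over $\I$ if and only if one functional, with a parameter in $\I$, turns every function dominating $\I$ into a weak list of $\I$. There is an ideal with $\LI=\DOM$ which has no such functional. There is also an ideal with $\WL\subsetneq\SNE$ which is enumerable over both extreme growth classes.
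\end{theorem*}

Related characterization problems appear in \cite{DGM}, for lists of sets versus lists of functions, and in \cite{BGPT,cintioli}, for escaping functions versus weak generics. We do not characterize the ideals with $\LI=\WL$, nor those with $\SNE=\DOM$.

\section{Preliminaries}

For $f,g\in\baire$, $f\leq g$ means that $f(m)\leq g(m)$ for all $m$, and $f\leq^*g$ means that this holds for almost all $m$. We say that $f$ \emph{dominates} $\I$ if $g\leq^*f$ for all $g\in\I$. Sets are identified with their characteristic functions. If $\Phi$ is a functional, $\Phi_n$ denotes the $n$-th column of its output, and $\Phi^\rho_n$ is the part of that column computed from the string $\rho$. We often use the following consequence of K\"onig's lemma: $\Pi^0_1(z)$ predicates are uniformly closed under bounded function quantifiers, such as $\exists g\leq h$ and $\exists Y\in\cantor$. For hyperarithmetic theory see \cite{sacks}.

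\subsection{Basic definitions}

Throughout, $\I\subseteq\baire$ is a countable Turing ideal. We write $\I(x)$ for the ideal generated by $\I$ and $x$, and say that $x$ \emph{$\I$-computes} its elements. A \emph{weak list} of $\I$ is a real which has every element of $\I$ as a column. It is a \emph{list} if all its columns are in $\I$. A \emph{Schnorr name} consists of names for open sets $U_n\subseteq\cantor$ and for their measures $\lambda(U_n)$, which must tend to $0$; it names $\bigcap_nU_n$.

A real belongs to $\LI$, $\WL$ or $\DOM$ if it $\I$-computes, respectively, a list of $\I$, a weak list of $\I$, or a function dominating $\I$. It belongs to $\SNE$ if it $\I$-computes a Schnorr name for a set containing every set with a Schnorr name in $\I$. We will not need the definition of $\SME$.

A \emph{slalom} is a sequence $S$ of finite subsets of $\omega$, given by canonical indices, with $|S(m)|\leq m$. It \emph{captures} $h$ if $h(m)\in S(m)$ for almost all $m$. The next lemma is a known effective form of an argument of Bartoszy\'nski \cite{bart}; see \cite{rupprecht,GKT}.

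\begin{lemma}\label{lem:slalom}
A slalom which captures every function in $\I$ belongs to $\SNE$.
\end{lemma}
\begin{proof}
Let $S$ be such a slalom. Let $E_m$ be the union of the clopen sets of measure at most $4^{-m}$ whose codes lie in $S(m)$. Then $\lambda(E_m)\leq2^{-m}$, so $S$ computes a Schnorr name for $\limsup_mE_m$.

Suppose that $z\in\I$ is a Schnorr name for $N=\bigcap_nU_n$. Passing to a subsequence, assume that $\lambda(U_n)\leq2^{-n}$. Split each $U_n$ into disjoint clopen pieces, and enumerate all the pieces $z$-computably as $K_0,K_1,\dots$. Then $N\subseteq\limsup_iK_i$, and $\sum_i\lambda(K_i)$ is a $z$-computable real. Hence $z$ computes $i_0<i_1<\cdots$ with $\sum_{i\geq i_m}\lambda(K_i)\leq4^{-m}$. Since $S$ captures the function sending $m$ to a code for $\bigcup_{i_m\leq i<i_{m+1}}K_i$, we get $N\subseteq\limsup_mE_m$.
\end{proof}

\subsection{Enumerations over growth classes}

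\begin{definition}
A \emph{growth class over $\I$} is a set $B$ with $\I\subseteq B\subseteq\baire$ which is closed downwards under $\leq$ and closed under binary pointwise maxima.
\end{definition}

Such a class contains the constants, so it is closed downwards under $\leq^*$. The least one is $\dn\I=\{h:\exists g\in\I\ (h\leq g)\}$ and the greatest is $\baire$. If $f$ dominates $\I$, then $B_f=\{h:h\leq^*f\}$ is another.

\begin{definition}\label{def:system}
A \emph{$z$-system} is a uniformly $\Pi^0_1(z)$ sequence $\PP=\seq{P_n}{n\in\omega}$ of subsets of $\cantor\times\baire$, each closed upwards under $\leq$ in the second coordinate. For a growth class $B$, put
\[
P_n[B]=\{Y:\exists h\in B\ (Y,h)\in P_n\},\qquad \PP[B]=\bigcup_nP_n[B].
\]
The system is \emph{single-valued over $B$} if each $P_n[B]$ has at most one element. It \emph{enumerates $\I$ over $B$} if, in addition, $\I\cap\cantor\subseteq\PP[B]$. It does so \emph{exactly} if this inclusion is an equality. We call $\I$ \emph{(exactly) enumerable over $B$} if some $z$-system with $z\in\I$ (exactly) enumerates it over $B$.
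\end{definition}

Upward closure is only a convenience. Closing a $\Pi^0_1(z)$ class $P_n$ upwards keeps it $\Pi^0_1(z)$ and does not change $P_n[B]$.

\section{When domination yields a list}

We begin with a compactness version of the argument of \cite{jockusch}.

\begin{proposition}\label{prop:list}
Suppose that $f$ dominates $\I$ and that a $z$-system $\PP$ enumerates (resp.\ exactly enumerates) $\I$ over $B_f$. Then $z\oplus f$ computes a weak list (resp.\ a list) of $\I$, by a procedure which depends only on $\PP$.
\end{proposition}
\begin{proof}
Let $f_k=\max(f,k)$, so that $B_f=\{h:\exists k\ (h\leq f_k)\}$. The classes $K_{n,k}=\{Y:(Y,f_k)\in P_n\}$ are uniformly $\Pi^0_1(z\oplus f)$. Each has at most one element, and their union is $\PP[B_f]$.

Compute $X_{n,k}(m)$ as follows. If $K_{n,k}$ is seen to be empty within $m$ steps, output $0$. Otherwise, search for $i<2$ such that no member of $K_{n,k}$ has value $1-i$ at $m$, and output $i$. Such an $i$ exists, and by compactness the search finds one. So $X_{n,k}$ is the member of $K_{n,k}$ if there is one, and is finite otherwise.

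It remains to pass from sets to functions. For $X=X_{n,k}$ and $j\in\omega$, let $y(m)$ be the least $v\leq f_j(m)$ with $\langle m,v\rangle\in X$. From the first $m$ for which there is no such $v$, let $y$ be $0$. Then $y\leq_\T X$. Every function in $\I$ arises in this way from its graph and a large enough $j$. These functions $y$ are the columns of the required real.
\end{proof}

The following lemma is our main source of systems.

\begin{lemma}\label{lem:pitwo}
Let $\seq{D_n}{n\in\omega}$ be uniformly $\Pi^0_2(z)$ subsets of $\baire$, with union $D$. There is a $z$-system $\PP$ such that, for every growth class $B$:
\begin{enumerate}
\item if each $D_n\cap B$ has at most one element, then $\PP$ is single-valued over $B$;
\item each set in $\PP[B]$ is computable from $z\oplus d$ for some $d\in D\cap B$;
\item if $d\in D$ and $B$ contains all $(z\oplus d)$-computable functions, then $\PP[B]$ contains all $(z\oplus d)$-computable sets.
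\end{enumerate}
\end{lemma}
\begin{proof}
Write $d\in D_n$ as $\forall m\,\exists s\,R(n,d,m,s)$, with $R$ computable in $z$. Put $(Y,h)\in P_{n,e}$ if there is $d\leq h$ such that, for all $m$, $R(n,d,m,s)$ holds for some $s\leq h(m)$ and $\varphi_e^{z\oplus d}(m)$ halts within $h(m)$ steps with output $Y(m)$. Parts (1) and (2) are immediate. For (3), the least witnesses $s$ and the running times are computable from $z\oplus d$.
\end{proof}

\begin{corollary}\label{cor:singletons}
Let $\seq{D_n}{n\in\omega}$ be uniformly $\Pi^0_2(z)$ classes with at most one element each, and let $D$ be their union. If $\I$ is generated by $z$ and a subset of $D$, then $\WL=\DOM$. If $\I$ is generated by $z$ and all of $D$, then $\LI=\DOM$.
\end{corollary}
\begin{proof}
Close the sequence under finite joins, including the empty join $\{0\}$. Lemma \ref{lem:pitwo} then gives a system which enumerates $\I$ over every growth class over $\I$, exactly so in the second case. Apply Proposition \ref{prop:list}.
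\end{proof}

The c.e.\ sets are uniformly $\Pi^0_2$ singletons, so the first case covers every ideal generated by c.e.\ sets. For $a\in\mathcal O$, the sets $\emptyset^{(b)}$ with $b<_{\mathcal O}a$ are uniformly $\Pi^0_2$ singletons by \cite[Theorem II.4.2]{sacks}, so the second case includes \cite[Theorem 3.8]{MOS}.

\section{Separating $\WL$ from $\SNE$}

We now show that the absence of an enumeration, over any one growth class, produces a strongly null engulfing real which cannot list. We use a variant of localization forcing. Two ideas come from the proof of \cite[Theorem 5.1]{MOS}: a condition carries a definable class of side conditions, and two side conditions which predict different values can be merged to force divergence. Here the classes are $\Pi^0_1$, and only their members bounded in $B$ count.

\begin{proposition}\label{prop:forcing}
Let $\I\subseteq\J$ be countable Turing ideals and let $B$ be a growth class over $\I$. Suppose that no $z$-system with $z\in\J$ enumerates (resp.\ exactly enumerates) $\I$ over $B$. Then some slalom $S$ captures every function in $\I$ and does not $\J$-compute a weak list (resp.\ a list) of $\I$.
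\end{proposition}
\begin{proof}
A \emph{$k$-slalom} is a sequence $F$ of subsets of $\omega$ of size at most $k$, given by canonical indices. Inclusions and unions of these sequences are taken pointwise. Write $F\leq h$ if $F(m)\subseteq[0,h(m)]$ for all $m$. Call $F$ \emph{$B$-bounded} if $F\leq h$ for some $h\in B$; this property passes to subsets and to binary unions. Note that $\exists F\subseteq G$ and $\exists F\leq h$ are bounded quantifiers. A \emph{stem} is a finite initial segment of a slalom. A stem $\tau$ \emph{follows $F$ after $\sigma$} if $\tau\succeq\sigma$ and $F(m)\subseteq\tau(m)$ whenever $|\sigma|\leq m<|\tau|$.

A \emph{condition} is a triple $p=(\sigma,k,U)$ in which $\sigma$ is a stem, $k\leq|\sigma|$, and $U$ is a class of $k$-slaloms which has a $B$-bounded member and is $\Pi^0_1(z)$ for some $z\in\J$. For a stem $\tau\succeq\sigma$ and $l\leq|\tau|$, let
\[
p[\tau,l]=\{G\text{ an $l$-slalom}:\exists F\subseteq G\ (F\in U\text{ and $\tau$ follows $F$ after $\sigma$})\}.
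\]
These classes are uniformly $\Pi^0_1(z)$. A condition $(\tau,l,V)$ \emph{extends} $p$ if $\tau\succeq\sigma$ and $V\subseteq p[\tau,l]$. This relation is transitive, and the definitions give the following two facts.
\begin{itemize}
\item[(A)] The stem of any extension of $p$ follows some $B$-bounded member of $U$ after $\sigma$.
\item[(B)] If $\tau$ follows a $B$-bounded member of $U$ after $\sigma$, then $(\tau,k,p[\tau,k])$ is a condition extending $p$.
\end{itemize}
Since $k\leq|\sigma|$, (B) allows us to lengthen the stem arbitrarily without changing $k$.

Let $S$ be the union of the stems of a sufficiently generic descending sequence of conditions. Only countably many dense sets will be needed. Given $h\in\I$ and a condition $p=(\sigma,k,U)$ with $k<|\sigma|$, put
\[
V=\{G\in p[\sigma,k+1]:\forall m\ h(m)\in G(m)\}.
\]
Adding $h$ to a $B$-bounded member of $U$ gives a $B$-bounded member of $V$. So $(\sigma,k+1,V)$ extends $p$, and by (A) it forces that $S$ captures $h$. Thus $S$ captures every function in $\I$.

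Replacing all nonzero values by $1$ turns a weak list of $\I$ into a weak list of $\I\cap\cantor$, and likewise for lists. So fix a $\{0,1\}$-valued functional $\Phi$ with an oracle in $\J$, and a condition $p=(\sigma,k,U)$. We find an extension of $p$ forcing that $\Phi(S)$ is not a weak list (resp.\ a list) of $\I\cap\cantor$.

Choose $z\in\J$ such that $\Phi$ is $z$-computable and $U$ is $\Pi^0_1(z)$. For each stem $\tau\succeq\sigma$, each $l$ with $2l\leq|\tau|$ and each $n$, let $Q_{\tau,l,n}$ be the class of pairs $(Y,G)\in\cantor\times p[\tau,l]$ such that
\[
\text{$\Phi_n^\rho$ is compatible with $Y$, for every stem $\rho$ which follows $G$ after $\tau$.}
\]
The classes $P_{\tau,l,n}=\{(Y,h):\exists G\leq h\ (Y,G)\in Q_{\tau,l,n}\}$ form a $z$-system $\PP$. By hypothesis one of the following cases occurs, where the third is needed only for lists.

\smallskip
\noindent\textbf{Case 1.} $\PP$ is not single-valued over $B$. Take $(Y_0,G_0)$ and $(Y_1,G_1)$ in the same $Q_{\tau,l,n}$, with $G_0$ and $G_1$ both $B$-bounded and with $Y_0(m)\neq Y_1(m)$. Let $V$ be the class of $H\in p[\tau,2l]$ such that $\Phi^\rho_n(m)$ diverges for all $\rho$ which follow $H$ after $\tau$. This class is $\Pi^0_1(z)$. It contains $G_0\cup G_1$, because a value computed from a stem following this union would equal both $Y_0(m)$ and $Y_1(m)$. Hence $(\tau,2l,V)$ is a condition extending $p$. By (A), it forces that $\Phi(S)$ is partial.

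\smallskip
\noindent\textbf{Case 2.} Some $Y\in\I\cap\cantor$ is not in $\PP[B]$. Fix $n$ and an extension $(\tau,l,V)$ of $p$. By (B) we may assume that $2l\leq|\tau|$. Take a $B$-bounded $G\in V\subseteq p[\tau,l]$. Since $(Y,G)\notin Q_{\tau,l,n}$, some $\rho$ follows $G$ after $\tau$ and makes $\Phi^\rho_n$ incompatible with $Y$. By (B), $(\tau,l,V)$ has an extension with stem $\rho$. So for each $n$, the conditions forcing $\Phi_n(S)\neq Y$ are dense below $p$. Thus $p$ forces that $Y$ is not a column of $\Phi(S)$.

\smallskip
\noindent\textbf{Case 3.} $P_{\tau,l,n}[B]=\{Y\}$ for some $\tau,l,n$ and some $Y\notin\I$. Let
\[
V=\{G:\exists Y'\in\cantor\ (Y',G)\in Q_{\tau,l,n}\}.
\]
Then $(\tau,l,V)$ is a condition extending $p$. If $G\in V$ is $B$-bounded, the corresponding $Y'$ belongs to $P_{\tau,l,n}[B]$, and so equals $Y$. By (A), $\Phi_n^\rho$ is compatible with $Y$ for the stem $\rho$ of every further extension. So $(\tau,l,V)$ forces that $\Phi_n(S)$ is partial or equal to $Y$. Either way $\Phi(S)$ is not a list of $\I\cap\cantor$.
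\end{proof}

\begin{theorem}\label{thm:main}
For every countable Turing ideal $\I$, the following are equivalent:
\begin{enumerate}
\item $\WL=\SNE$;
\item $\WL=\DOM$;
\item $\I$ is enumerable over every growth class over $\I$;
\item $\I$ is enumerable over $B_f$ for every $f$ which dominates $\I$.
\end{enumerate}
The same holds with $\LI$ in place of $\WL$ and exact enumerability in \textup{(3)} and \textup{(4)}.
\end{theorem}
\begin{proof}
One argument proves both versions. If (3) fails, then Proposition \ref{prop:forcing} with $\J=\I$ and Lemma \ref{lem:slalom} give a counterexample to (1). Clearly (3) implies (4). Proposition \ref{prop:list} shows that (4) implies (2), and (2) implies (1) by \eqref{eq:chain}.
\end{proof}

\begin{corollary}\label{cor:above}
Every $x\in\DOM\setminus\WL$ is computable from some $y\in\SNE\setminus\WL$. The same holds for $\LI$.
\end{corollary}
\begin{proof}
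Let $\J=\I(x)$ and let $f\in\J$ dominate $\I$. By Proposition \ref{prop:list}, the hypothesis of Proposition \ref{prop:forcing} holds for $B=B_f$. Take $y=x\oplus S$.
\end{proof}

Each growth class now supplies a possible obstruction to listing. The greatest one accounts for the separation in \cite{MOS}.

\begin{corollary}\label{cor:bounded}
The ideal $\I$ is enumerable over $\baire$ if and only if there are $z\in\I$ and a $\Delta^1_1(z)$ set which computes every element of $\I$. In particular, $\WL\subsetneq\SNE$ whenever $\I$ is closed downwards under $\leq_\hyp$.
\end{corollary}
\begin{proof}
Suppose that a $z$-system enumerates $\I$ over $\baire$. The sets
\[
A_i=\{\langle n,m\rangle:\exists Y\in P_n[\baire]\ (Y(m)=i)\}\qquad(i<2)
\]
are disjoint and $\Sigma^1_1(z)$. Take a $\Delta^1_1(z)$ set $E\supseteq A_1$ disjoint from $A_0$. Every set in $\I$ is a column of $E$. Conversely, each $\Delta^1_1(z)$ set is computable from some $z^{(a)}$ with $a\in\mathcal O^z$. This is a $\Pi^0_2(z)$ singleton, so Lemma \ref{lem:pitwo} applies. Finally, an ideal closed under $\leq_\hyp$ would contain $E'$, which $E$ does not compute.
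\end{proof}

The least growth class gives obstructions which do not depend on $\I$ being large.

\begin{corollary}\label{cor:hif}
Let $\I_0\subseteq\I$ be an ideal with $\dn\I_0=\dn\I$. If $\WL=\SNE$, then $\I=\I_0(z)$ for some $z\in\I$. In particular, a countable ideal of hyperimmune-free degrees satisfies $\WL=\SNE$ if and only if it is principal.
\end{corollary}
\begin{proof}
Take $z\in\I$ and a $z$-system which enumerates $\I$ over $\dn\I_0$. Each set in $\I$ is the only member of $\{Y:(Y,g)\in P_n\}$ for some $n$ and some $g\in\I_0$. It is therefore computable from $z\oplus g$. For the last statement, let $\I_0$ consist of the computable functions; principal ideals are covered by Corollary \ref{cor:singletons}.
\end{proof}

\begin{theorem}\label{thm:low}
There is an ideal $\I$, all of whose elements are low, with $\WL\subsetneq\SNE$.
\end{theorem}
\begin{proof}
We build low sets $\emptyset=v_0\leq_\T v_1\leq_\T\cdots$ which generate an ideal $\I$ that is not enumerable over $\dn\I$. We also build families $\emptyset=\KK_0\subseteq\KK_1\subseteq\cdots$, where $\KK_t$ is a uniformly $\Pi^0_1(v_t)$ family of subsets of $\baire$, none of which has a $v_t$-computable member. At stage $t$ we treat one $v_t$-system $\PP$. By bookkeeping, every system with a parameter in $\I$ is eventually treated.

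If some $P_n$ has two $v_t$-computable members with different first coordinates, then $\PP$ will not be single-valued over $\dn\I$, and we change nothing.

Otherwise, let $Q$ range over the classes $P_n$ and the classes $\cantor\times K$ with $K\in\KK_t$. Let $\Gamma$ range over the $v_t$-computable functionals. Put $\sigma\in2^{<\omega}$ into $W_{Q,\Gamma}$ if either the finite information $(\sigma,\Gamma^\sigma)$ refutes membership in $Q$, or for some $m$ no $\tau\succeq\sigma$ makes $\Gamma^\tau(m)$ converge.

Each $W_{Q,\Gamma}$ is dense. Indeed, suppose that $\sigma$ had no extension in it. Above each of $\sigma0$ and $\sigma1$ we could build a $v_t$-computable $Y$ such that $\Gamma(Y)$ is total and $(Y,\Gamma(Y))\in Q$. But no $Q$ has two such members.

The sets $W_{Q,\Gamma}$ are uniformly c.e.\ in $v_t'\equiv_\T\emptyset'$. So a finite extension construction computable in $\emptyset'$ produces a set $Y_t$ which meets all of them, while deciding the jump of $v_{t+1}=v_t\oplus Y_t$. Then $v_{t+1}$ is low. Obtain $\KK_{t+1}$ by adding to $\KK_t$ the classes $\{h:(Y_t,h)\in P_n\}$. By the choice of $Y_t$, no class in $\KK_{t+1}$ has a $v_{t+1}$-computable member.

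In the end, none of these classes has a member in $\I$. Hence $Y_t\in\I\setminus\PP[\dn\I]$, and $\PP$ does not enumerate $\I$ over $\dn\I$. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Domination and uniform listing}

In Theorem \ref{thm:main} the system may vary with the growth class. Forbidding this corresponds exactly to uniformity of the reduction.

\begin{theorem}\label{thm:uniform}
The following are equivalent:
\begin{enumerate}
\item there are $z\in\I$ and a $z$-computable functional $\Phi$ such that $\Phi(f)$ is a weak list (resp.\ a list) of $\I$ whenever $f$ dominates $\I$;
\item one system, with a parameter in $\I$, enumerates (resp.\ exactly enumerates) $\I$ over every growth class over $\I$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:list} shows that (2) implies (1). Assume (1), and replace all nonzero outputs of $\Phi$ by $1$. For $\tau\in\omega^{<\omega}$, put $(Y,h)\in P_{n,\tau}$ if $\Phi_n^\rho$ is compatible with $Y$ for every $\rho\succeq\tau$ which majorizes $h$ on $[|\tau|,|\rho|)$. This defines a $z$-system $\PP$.

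Let $(Y_0,h_0),(Y_1,h_1)\in P_{n,\tau}$. Choose $f\succ\tau$ which dominates $\I$ and majorizes both $h_0$ and $h_1$ from $|\tau|$ on. Then $Y_0=\Phi_n(f)=Y_1$. So $\PP$ is single-valued over $\baire$, and in the case of lists $\PP[\baire]\subseteq\I$.

It remains to show that $\I\cap\cantor\subseteq\PP[\dn\I]$. Suppose that $Y$ is a counterexample. Take $g_0\leq g_1\leq\cdots$ in $\I$ such that every element of $\I$ is majorized by some $g_n$. Let $\tau_0$ be empty. Since $(Y,g_n)\notin P_{n,\tau_n}$, there is a proper extension $\tau_{n+1}$ of $\tau_n$ which majorizes $g_n$ at the new positions and makes $\Phi_n^{\tau_{n+1}}$ incompatible with $Y$. Then $f=\bigcup_n\tau_n$ dominates $\I$, but $Y$ is not a column of $\Phi(f)$. This contradicts (1).
\end{proof}

The first example below is an analogue for ideals of Gerdes's non-uniform self-moduli \cite{gerdes}, which suggested it: a majorant succeeds for one reason when it is small and for another when it is very large. Lowering the complexity of a class by jump inversion is an idea of Harrington, also presented in \cite{gerdes}.

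\begin{theorem}\label{thm:examples}\leavevmode
\begin{enumerate}
\item There is an ideal $\I$ of $\Delta^0_3$ functions with $\LI=\DOM$ for which the conditions of Theorem \ref{thm:uniform} fail, even for weak lists.
\item There is a countable ideal $\I$ which is enumerable over $\dn\I$ and over $\baire$, but satisfies $\WL\subsetneq\SNE$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $u\equiv_\T\emptyset''$ such that $\{u\}$ is a $\Pi^0_1$ subset of $\baire$; for example, join the $\Pi^0_2$ singleton $\emptyset''$ with its least Skolem function. In this proof joins are formed by pointwise Cantor pairing, so that $f\oplus g\geq\max(f,g)$.

\begin{claim*}
There are uniformly $\emptyset''$-computable maps $T_i\colon2^{<\omega}\to\omega^{<\omega}$, preserving extension and incompatibility, whose sets of paths $C_i=\{T_i(c):c\in\cantor\}$ satisfy:
\begin{itemize}
\item[(a)] if $a,b\in C_i$ are distinct, then $u\leq^*\max(a,b)$;
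\item[(b)] every tuple in $C_0\times\dots\times C_n$ is $1$-generic relative to $\emptyset'$.
\end{itemize}
\end{claim*}
\begin{proof}[Proof of claim]
Stage $t$ begins with a provisional value of $T_i(\eta)$ for each $i\leq t$ and each $\eta$ of length $t-i$. These strings all have the same length, which is $0$ when $t=0$.

Consider in turn each $n\leq t$, each choice of one provisional string for every $i\leq n$, and each of the first $t$ many $\emptyset'$-c.e.\ sets $W$ of $(n+1)$-tuples of strings. If the chosen tuple has an extension in $W$, replace it by such an extension. Then bring all provisional strings to a common length, by writing $u(m)$ at each missing position $m$.

When this is done, declare the values final, and let $\ell$ be their length. For the next stage, give $T_i(\eta j)$ the provisional value $T_i(\eta)^\frown(u(\ell)+j)$ for $j<2$. Start $T_{t+1}$ with $u\restriction(\ell+1)$.

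Property (b) holds by construction. For each $i$ and each new position $m$, at most one of the provisional strings for $T_i$ receives a value below $u(m)$. This gives (a).
\end{proof}

The classes $C_i$ are uniformly $\Pi^0_1(\emptyset'')$, hence uniformly $\Pi^0_2(\emptyset')$. For $a\in C_i$, let $s_{i,a}$ be the least Skolem function for this $\Pi^0_2(\emptyset')$ fact. It is uniformly computable from $a\oplus\emptyset'$, and the relation ``$a\in C_i$ and $s=s_{i,a}$'' is $\Pi^0_1(\emptyset')$.

We hide these Skolem functions by Friedberg's jump inversion. For $v,s\in\baire$, define $G(v,s)=\bigcup_e\gamma_e$ as follows. Let $\gamma_0$ be empty. Let $\delta_e$ be the first extension of $\gamma_e$ found to make $\varphi_e^{v\oplus\delta_e}(e)$ converge, or $\gamma_e$ itself if there is none, and put $\gamma_{e+1}=\delta_e{}^\frown s(e)$. Then $v'\oplus s$ uniformly computes $(v\oplus G(v,s))'$. Moreover, given any $g$, the oracle $v'$ can replay the construction along $g$. It either reads off $s$ or discovers that $g$ is not of the form $G(v,s)$. So the relation ``$a\in C_i$ and $g=G(v,s_{i,a})$'' is $\Pi^0_1$ in $(v',a,g)$. Hence it is $\Pi^0_2$ in $(v,a,g)$, uniformly in $i$.

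For $\bar a=(a_0,\dots,a_n)\in C_0\times\dots\times C_n$, define recursively
\[
y_{-1}=0,\qquad v_i=y_{i-1}\oplus a_i,\qquad y_i=v_i\oplus G(v_i,s_{i,a_i}).
\]
Let $D_n$ be the set of all the resulting reals $y_n(\bar a)$. By the previous paragraph, the $D_n$ are uniformly $\Pi^0_2$. Also $y_n(\bar a)\geq a_i$ for all $i\leq n$.

\begin{claim*}
A single functional computes $y_n(\bar a)'$ from $\bar a\oplus\emptyset'$, for all $n$ and all $\bar a\in C_0\times\dots\times C_n$.
\end{claim*}
\begin{proof}[Proof of claim]
Suppose that $y_{i-1}'$ has been computed from $(a_0,\dots,a_{i-1})$ and $\emptyset'$. By (b), $a_i$ is $1$-generic relative to these oracles, and hence relative to $y_{i-1}$. So $y_{i-1}'\oplus a_i$ computes $v_i'$, by searching for initial segments of $a_i$ which decide the jump. From $v_i'$ and $s_{i,a_i}$ we obtain $y_i'$.
\end{proof}

Given sets $c_i\in\cantor$, to be chosen below, put $x_i=T_i(c_i)$. From now on $y_n$ means $y_n(x_0,\dots,x_n)$, and $\I$ is the ideal generated by the $y_n$. Let $B$ be a growth class over $\I$ with $u\notin B$. By (a), $C_i\cap B=\{x_i\}$, and so $D_n\cap B=\{y_n\}$. Lemma \ref{lem:pitwo} now gives:
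\begin{equation}\label{eq:small}
\text{$\I$ is exactly enumerable over every growth class over $\I$ which omits $u$.}
\end{equation}

\smallskip
\noindent\textbf{Proof of (1).} Let every $c_i$ be empty. Then some functional $\Theta$ satisfies $\Theta_n(u)=y_n$ for all $n$. Put $(Y,h)\in P_{n,e}$ if there are $w,y\leq h$ such that $w=u$, $y$ is compatible with $\Theta_n(w)$, and for all $m$ the computation $\varphi^y_e(m)$ halts within $h(m)$ steps with output $Y(m)$. This is an $\emptyset$-system, and it exactly enumerates $\I$ over every growth class over $\I$ which contains $u$. Together with \eqref{eq:small} and Theorem \ref{thm:main}, this gives $\LI=\DOM$.

Suppose now that one $y_{k-1}$-system $\PP$ enumerates $\I$ over both $\dn\I$ and $\baire$. There are $j$, $n\geq k$ and a functional $\Gamma$ such that the statement
\begin{equation}\label{eq:fact}
\Gamma(y_n(\bar a))\text{ is total, and }\bigl(\operatorname{graph}(a_k),\Gamma(y_n(\bar a))\bigr)\in P_j
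\end{equation}
holds for $\bar a=\bar x=(x_0,\dots,x_n)$. Here the parameter of $P_j$ is read as $y_{k-1}(\bar a)$.

The statement is $\Pi^0_2$ in $y_n(\bar a)$, so it is $\Pi^0_1$ in $y_n(\bar a)'$. By the second claim, there is a $\emptyset'$-c.e.\ set $W$ of tuples of strings such that, for $\bar a\in C_0\times\dots\times C_n$, \eqref{eq:fact} fails if and only if $\bar a$ meets $W$. By (b), some initial segment of $\bar x$ has no extension in $W$. So \eqref{eq:fact} remains true when $x_k$ is replaced by a different, sufficiently close element of $C_k$. This replacement does not change $y_{k-1}$. Therefore $P_j[\baire]$ has two elements, a contradiction.

\smallskip
\noindent\textbf{Proof of (2).} Let $\bigoplus_ic_i\leq_\T\emptyset^{(\omega)}$ be arithmetically generic. Then $\emptyset^{(\omega)}$ computes every element of $\I$, so $\I$ is enumerable over $\baire$ by Corollary \ref{cor:bounded}.

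Any majorant of the $\Pi^0_1$ singleton $u$ computes $u$. So $u\in\dn\I$ would give $\emptyset''\leq_\T y_n\leq_\T(x_0,\dots,x_n)\oplus\emptyset'$ for some $n$. This is impossible for a tuple which is $1$-generic relative to $\emptyset'$. By \eqref{eq:small}, $\I$ is enumerable over $\dn\I$.

Finally, suppose that a $y_{k-1}$-system enumerates $\I$ over $B=\dn(\I(u))$. For some $j$, $n\geq k$ and $\Gamma$, the function $\Gamma(y_n\oplus u)$ is total and
\[
\bigl(\operatorname{graph}(x_k),\Gamma(y_n\oplus u)\bigr)\in P_j.
\]
This is an arithmetical fact about $(c_0,\dots,c_n)$, so it is forced by an initial segment of that tuple. It therefore remains true when a late enough bit of $c_k$ is flipped. The flip changes $x_k$ but not $y_{k-1}$. The new value of $y_n$ is computable from $(c_0,\dots,c_n)\oplus u$, which belongs to $\I(u)$. Hence $P_j[B]$ has two elements, a contradiction. So $\I$ is not enumerable over $B$, and Theorem \ref{thm:main} gives $\WL\subsetneq\SNE$.
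\end{proof}

\begin{thebibliography}{BBTNN15}

\bibitem[Bar84]{bart}
Tomek Bartoszy\'nski.
\newblock Additivity of measure implies additivity of category.
\newblock {\em Transactions of the American Mathematical Society}, 281:209--213, 1984.

\bibitem[BBTNN15]{BBNN}
J\"org Brendle, Andrew Brooke-Taylor, Keng Meng Ng, and Andr\'e Nies.
\newblock An analogy between cardinal characteristics and highness properties of oracles.
\newblock In {\em Proceedings of the 13th Asian Logic Conference}, pages 1--28. World Scientific, 2015.

\bibitem[BGPT26]{BGPT}
Laurent Bienvenu, Noam Greenberg, Ludovic Patey, and Dan Turetsky.
\newblock Escaping and generics over ideals.
\newblock arXiv:2611.06439, 2026.

\bibitem[Cin26]{cintioli}
Patrizio Cintioli.
\newblock Simultaneous weak genericity from escaping functions.
\newblock arXiv:2612.00692, 2026.

\bibitem[DGM16]{DGM}
Rod Downey, Noam Greenberg, and Joseph S. Miller.
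\newblock Generic Muchnik reducibility and presentations of fields.
\newblock {\em Israel Journal of Mathematics}, 216:371--387, 2016.

\bibitem[Ger10]{gerdes}
Peter M. Gerdes.
\newblock Harrington's solution to McLaughlin's conjecture and non-uniform self-moduli.
\newblock arXiv:1012.3427, 2010.

\bibitem[GKT19]{GKT}
Noam Greenberg, Rutger Kuyper, and Dan Turetsky.
\newblock Cardinal invariants, non-lowness classes, and Weihrauch reducibility.
\newblock {\em Computability}, 8(3-4):305--346, 2019.

\bibitem[GO26]{GO}
Noam Greenberg and Gian Marco Osso.
\newblock Forcing and classes of HYP-dominating functions.
\newblock In preparation, as cited in \cite{MOS}.

\bibitem[Joc72]{jockusch}
Carl G. Jockusch, Jr.
\newblock Degrees in which the recursive sets are uniformly recursive.
\newblock {\em Canadian Journal of Mathematics}, 24(6):1092--1099, 1972.

\bibitem[MOS26]{MOS}
Joseph S. Miller, Gian Marco Osso, and Isabella Scott.
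\newblock Listing the hyperarithmetical functions.
\newblock arXiv preprint, May 2026.

\bibitem[Rup10]{rupprecht}
Nicholas Rupprecht.
\newblock Relativized Schnorr tests with universal behavior.
\newblock {\em Archive for Mathematical Logic}, 49(5):555--570, 2010.

\bibitem[Sac17]{sacks}
Gerald E. Sacks.
\newblock {\em Higher recursion theory}.
\newblock Perspectives in Logic. Cambridge University Press, 2017.

\end{thebibliography}
\end{document}
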